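# A short proof of parallel sampling via counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anari, Gao and Rubinstein proved that any distribution on $[q]^n$ can be sampled exactly with $O(n)$ conditional-marginal queries in $\widetilde O(n^{2/3})$ expected rounds. We give a self-contained proof consisting of two short inductions and a telescoping sum. It yields a stronger result: $5\sqrt{n\ln q}+3$ rounds and $7n$ queries in expectation. This also removes all factors of $\log n$ from the best previous round bound.

## 1. Introduction

Let $\mu$ be a distribution on $[q]^n$, with $n,q\ge2$, and let $X\sim\mu$. A *query* specifies $i$, $S$ and $\sigma_S$, and returns the law of $X_i$ given $X_S=\sigma_S$. Queries are asked in *rounds*, and each query may depend only on answers from earlier rounds. As in the algorithm of [1], a query may condition on an event of probability zero. The answer is then arbitrary, and we never use it.

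### Previous results

The main theorem of Anari, Gao and Rubinstein is the following.

**Theorem A [1].** *There is an algorithm that samples exactly from any $\mu$ using $O(n)$ queries and an expected number of rounds*
$$O\big(n^{2/3}\min\{\log^{2/3}n\,\log q,\ q^{1/3}\log^{1/3}q\}\big).$$

The query bound proved in [1] is also a bound in expectation. The same paper shows that $\widetilde\Omega(n^{1/3})$ rounds are necessary with polynomially many queries.

The best previous round bound that we know is due to Anari, Baronio, Chen, Haqi, Koehler, Li and Vuong [2]. They use $O(\sqrt{n\log q}\,\log^3n)$ rounds and $O(n\log n)$ queries in expectation.

### Our result

**Theorem 1.** *There is an algorithm that samples exactly from any $\mu$ and uses, in expectation, at most $7n$ queries and at most $\min\{3n,\ 5\sqrt{n\ln q}+3\}$ rounds.*

This implies Theorem A for all $n$ and $q$. Indeed,
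$$\min\{n,\sqrt{n\ln q}\}\le n^{1/3}\big(\sqrt{n\ln q}\big)^{2/3}=n^{2/3}\ln^{1/3}q,$$
and both terms of the minimum in Theorem A are $\Omega(\log^{1/3}q)$.

The algorithm shuffles the coordinates, cuts them into blocks of size $k$, and samples the blocks in order. A block with total correlation $D$ costs at most $3+2D$ expected rounds (Section 2). The total correlations of all the blocks add up to at most $(k-1)\ln q$ in expectation (Section 3). These two sections are the whole proof. The appendix, which Theorem 1 does not need, makes the $O(n)$ query bound hold on every run.

### What is simpler

The algorithm of [1] renews its guesses at points that depend on the sample. Its analysis needs:

- a universal coupler that is robust for many distributions at once;
- two forms of Doob's maximal inequality;
- a pinning lemma combined with Pinsker's inequality;
- a count of small-progress and large-progress rounds.

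We fix the blocks in advance and keep the guessing distribution fixed within each block. Of the ingredients above, only the entropy telescoping behind the pinning lemma remains.

The algorithm of [2] replaces a rejected block by a sample from a residual law on whole strings. To do so it uses nested rejection sampling, with geometrically growing parallel batches of recursive calls. Our residual laws are on single symbols and are sampled directly. The expected number of rounds then obeys an exact one-line recurrence, equation (4) below.

We use only the chain rule, the fact that conditioning does not increase entropy, the bound $0\le H\le\ln q$ on $[q]$, and two elementary inequalities for $x\ln x$.

### Credit

The random order and the use of marginals as guesses come from [1]. That it pays to verify whole sequences rather than single symbols in this problem is an insight of [2].

The procedure in Section 2 is a recursive form of the *block verification* rule of Sun et al. [3], which refines speculative decoding [4, 5]. Soen et al. [6] apply that rule to diffusions and bound its rounds by comparison with step-by-step verification.

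Lemma 3 is the pinning argument of [7, 8]. In this form it appears in Lavenant and Zanella [9]; see also [10, 11].

The new ingredient, to our knowledge, is the bound in Lemma 2: block verification finishes in an expected number of rounds at most linear in a relative entropy. All borrowed steps are proved below.

## 2. Sampling one block

Logarithms are natural, $0\ln0=0$, and $s_+=\max\{s,0\}$.

Let $P$ be a distribution on $[q]^m$ with marginals $Q_1,\dots,Q_m$. Its *total correlation* is
$$D(P)=\sum_zP(z)\ln\frac{P(z)}{\prod_jQ_j(z_j)}=\sum_jH(Q_j)-H(P).$$
For a prefix $u\in[q]^t$ of positive probability, let $P(z\mid u)$ be the conditional probability of the full string $z$. If $t<m$, let $p_u$ be the conditional law of the next symbol. One query returns $p_u$.

**Lemma 2.** *Given $Q_1,\dots,Q_m$, one can sample exactly from $P$ in at most $2+2D(P)$ expected rounds, each with at most $m$ queries.*

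**Proof.** We define a procedure $\mathrm{Try}(u,b)$, where $u\in[q]^t$ and $b\in[0,1]$. Its task is to return a sample from $P(\cdot\mid u)$ with probability $b$, and otherwise to fail. A prefix of probability zero only ever occurs with $b=0$, and terms with a zero factor are read as zero. The sampler is $\mathrm{Try}(\varnothing,1)$.

> **Try$(u,b)$**
>
> **Base.** If $b=0$, fail. If $t=m$, return $u$ with probability $b$, and otherwise fail.
>
> In all other cases let $\nu=Q_{t+1}$. For $x$ in the support of $\nu$, put $r_x=b\,p_u(x)/\nu(x)$. Put $f=\sum_x\nu(x)(1-r_x)_+$.
>
> **Guess.** Draw $y\sim\nu$ and call $\mathrm{Try}(uy,\min\{1,r_y\})$. If it returns a string, return that string.
>
> **Correct.** If it fails, select at most one symbol, choosing $x$ with probability $\nu(x)(r_x-1)_+/f$, and return $\mathrm{Try}(ux,1)$. If no symbol is selected, fail.

The support of $\nu$ contains that of $p_u$, so $\sum_x\nu(x)r_x=b$. Hence
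$$\sum_x\nu(x)(r_x-1)_+=f-(1-b)\le f,\tag{1}$$
and the last step is well defined whenever $f>0$. We call the selection of a symbol in that step a *correction*.

*Exactness.* We show by downward induction on $t$ that $\mathrm{Try}(u,b)$ returns each $z$ with probability $bP(z\mid u)$. The base cases are clear.

By induction, the guess fails with probability $\sum_y\nu(y)(1-\min\{1,r_y\})=f$. So the call makes a correction to $x$ with probability exactly
$$\nu(x)(r_x-1)_+.\tag{2}$$
(If $f=0$, the last step is never reached, and (2) is zero by (1).) A string $z$ that extends $ux$ is therefore returned with probability
$$\nu(x)\big[\min\{1,r_x\}+(r_x-1)_+\big]P(z\mid ux)=\nu(x)\,r_x\,P(z\mid ux)=bP(z\mid u).$$

*Rounds.* A call and its chain of nested guesses need only the laws
$$p_u,\quad p_{uy_{t+1}},\quad\dots,\quad p_{uy_{t+1}\cdots y_{m-1}}.$$
The guesses $y_j\sim Q_j$ are independent and their laws are known. So we draw them all in advance and ask these at most $m$ queries in one round. Thus only the initial call and the corrections start new rounds, each with fresh guesses.

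*Counting corrections.* Let $N(u,b)$ be one plus the expected number of corrections made by $\mathrm{Try}(u,b)$ and all its subcalls. Put
$$D_u=\sum_zP(z\mid u)\ln\frac{P(z\mid u)}{\prod_{j>t}Q_j(z_j)}.$$
We show by downward induction on $t$ that
$$N(u,b)\le2+2b\ln b+2bD_u.\tag{3}$$
Taking $(u,b)=(\varnothing,1)$ then proves the lemma.

In the base cases $N=1$ and $bD_u=0$, so (3) follows from $b\ln b\ge-1/e$. Otherwise, (2) and linearity of expectation give
$$N(u,b)=\sum_x\nu(x)\Big[N(ux,\min\{1,r_x\})+(r_x-1)_+\,N(ux,1)\Big].\tag{4}$$
The bracket is at most $2+2r_x\ln r_x+2r_xD_{ux}$:

- If $r_x\le1$, this is the induction hypothesis.
- If $r_x>1$, the bracket equals $r_xN(ux,1)\le2r_x+2r_xD_{ux}$, and $r_x\le1+r_x\ln r_x$.

Since $\nu(x)r_x=b\,p_u(x)$, we obtain
$$N(u,b)\le2+2b\sum_xp_u(x)\Big[\ln b+\ln\frac{p_u(x)}{\nu(x)}+D_{ux}\Big]=2+2b\ln b+2bD_u.$$
The last equality is the chain rule: substitute $P(z\mid u)=p_u(x)P(z\mid ux)$, with $x=z_{t+1}$, in the definition of $D_u$. ∎

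## 3. Random blocks

**The algorithm.** Choose a uniformly random permutation $\pi$ of $[n]$. Cut the list $\pi(1),\dots,\pi(n)$ into $\lceil n/k\rceil$ consecutive blocks of size at most $k$. For each block $B$ in turn, let $P_B$ be the law of its coordinates given the values already sampled. Query the marginals of $P_B$ in one round, and then sample from $P_B$ by Lemma 2.

Every query to $P_B$ is a query to $\mu$. Each block is drawn from its exact conditional law, so the output $X$ has law $\mu$ for every fixed $\pi$.

**Lemma 3.** $\ \mathbb E\sum_BD(P_B)\le(k-1)\ln q$.

**Proof.** Write $Z_j=X_{\pi(j)}$. For $0\le t<n$, put
$$h_t=H(Z_j\mid Z_1,\dots,Z_t,\pi),\qquad j>t.$$
This does not depend on $j$, because $\pi$ is uniform and independent of $X$. Set $h_n=0$. Conditioning does not increase entropy, so taking $j=n$ shows that
$$\ln q\ge h_0\ge h_1\ge\dots\ge h_n=0.$$

Let $B$ occupy positions $a+1,\dots,a+m$. Each marginal of $P_B$ has expected entropy $h_a$. By the chain rule, $\mathbb E\,H(P_B)=h_a+\dots+h_{a+m-1}$. Hence
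$$\mathbb E\,D(P_B)=\sum_{i=1}^{m-1}(h_a-h_{a+i})\le(k-1)(h_a-h_{a+m}).$$
Summed over the blocks, the right side telescopes to $(k-1)h_0\le(k-1)\ln q$. ∎

**Proof of Theorem 1.** Given the past, block $B$ takes at most $3+2D(P_B)$ expected rounds, each with at most $|B|\le k$ queries. By Lemma 3,
$$\mathbb E[\text{rounds}]\le3\lceil n/k\rceil+2(k-1)\ln q,\qquad \mathbb E[\text{queries}]\le3n+2k(k-1)\ln q.$$

Take $k=\lceil\sqrt{n/\ln q}\,\rceil$. Both $n/k$ and $(k-1)\ln q$ are at most $\sqrt{n\ln q}$, so the first bound is at most $5\sqrt{n\ln q}+3$. Since $k(k-1)\le2(k-1)^2\le2n/\ln q$, the second is at most $7n$.

If $3n<5\sqrt{n\ln q}+3$, take $k=1$ instead. Both bounds then equal $3n$. ∎

**Remark (not used above).** Draw $Y\sim Q_1\otimes\dots\otimes Q_m$, and let $L_t$ be the likelihood ratio of the first $t$ symbols of $Y$ under $P$ against this product law. Unrolling (4) gives $N(\varnothing,1)=\mathbb E\max_{0\le t\le m}L_t$, while $D(P)=\mathbb E[L_m\ln L_m]$. So (3) is a bound of the same type as Doob's $L\log L$ inequality, which explains the term $b\ln b$.

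## Appendix. A query bound that holds on every run

**Proposition 4.** *Let $T=\sqrt{n\ln q}$. There is an exact sampler that never makes more than $36n$ queries and uses at most $22\min\{n,T\}$ expected rounds.*

**Proof.** If $\ln q>n$, sample one coordinate per round. Otherwise put $\kappa=\sqrt{n/\ln q}$, so that $1\le\kappa\le n$, $T\le n$ and $\kappa T=n$.

*A sharper count.* For any $\varepsilon>0$, the right side of (3) can be replaced by
$$\Phi_u(b)=(1+\varepsilon)b+(1+1/\varepsilon)(1-b+b\ln b+bD_u).$$
The induction needs three facts.

- In the base cases, the tangent bound $b\ln b\ge(1-\varepsilon)b-e^{-\varepsilon}$ gives $\Phi_u(b)\ge(1+1/\varepsilon)(1-e^{-\varepsilon})\ge1$.
- For $r>1$, we have $r\Phi_u(1)\le\Phi_u(r)$, because $1-r+r\ln r\ge0$.
- By the chain rule, $\sum_x\nu(x)\Phi_{ux}(r_x)=\Phi_u(b)$.

So a block has at most $\varepsilon+(1+1/\varepsilon)D(P_B)$ expected corrections. For $k\le\kappa$, take $\varepsilon=k/\kappa\le1$. By Lemma 3, a run with block size $k$ on at most $n$ coordinates has at most
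$$\varepsilon\cdot\frac{2n}{k}+\frac2\varepsilon\cdot k\ln q=4T$$
expected corrections.

*The sampler.* Let $k_0$ be the largest power of two that is at most $\kappa$. In stage $s=0,1,\dots$, run the algorithm of Section 3 on the unsampled coordinates, conditioned on the sampled ones. Use a fresh permutation and block size $k_s=k_0/2^s$. If at the end of a block the stage has made more than $16T$ corrections, keep all sampled values and go to the next stage. Blocks of size one have no corrections, so the process ends at the latest when $k_s=1$.

Whatever the history, the next block is drawn from its exact law given the values sampled so far. By induction on the number of unsampled coordinates, the output has law $\mu$.

*Rounds.* By Markov's inequality, each stage is cut short with conditional probability at most $1/4$. So stage $s$ is reached with probability at most $4^{-s}$. It uses two rounds per block and at most one per correction. If reached, it therefore takes at most $4n/k_s+4T\le(8\cdot2^s+4)T$ expected rounds. The total is at most
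$$\sum_{s\ge0}4^{-s}(8\cdot2^s+4)T<22T.$$

*Queries.* A call with $b=1$ never fails, so the corrections within a block occur at strictly increasing positions. Hence stage $s$ makes at most $16T+k_s$ corrections, each costing at most $k_s$ queries. The first two rounds of all the blocks cost at most $2n$ queries together. The total is always at most
$$2n+\sum_sk_s(16T+k_s)\le2n+32\kappa T+\tfrac43\kappa^2\le36n.\qquad∎$$
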